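\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,paralist,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\TO}{TO}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Turning vector bundles via a circle action on frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A turning of a real vector bundle is a path of automorphisms from $\one$ to $-\one$.
We give a short proof of the classification, due to Crowley, Nagy, Sims and Yang,
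of the turnable rank-$2k$ bundles over $S^{2k}$, and we correct its statement.
In particular, for odd $k \geq 5$ the Euler number must be divisible by $8$,
and not merely by $4$.

The obstruction to turning is identified with an orbit of a circle action on a space
of $4$-frames, and is computed for all $k>1$ at once from the degree of one explicit map.
The same calculation decides the turnability of rank-$2k$ bundles over every finite
$2k$-dimensional complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $E \to B$ be a real Euclidean vector bundle over a connected space and let $\GG_E$
be its group of orthogonal automorphisms. Following Crowley, Nagy, Sims and Yang
\cite{CNSY}, we call a path in $\GG_E$ from $\one$ to $-\one$ a \emph{turning}, and
call $E$ \emph{turnable} if there is such a path. A complex structure $J$ gives the
turning $t \mapsto e^{\pi t J}$. They observed that in the stable range Bott's theorem
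makes every turning homotopic to one of this form, and they went on to study the first
unstable case, in which the rank of $E$ equals the dimension of $B$.

Their main result is the list of turnable rank-$2k$ bundles over $S^{2k}$
\cite[Theorem 1.3]{CNSY}. That list is not correct as stated. We give a short proof of
the corrected list, for every $k>1$, and of its extension to $2k$-complexes.
All numbering and all comparisons refer to the arXiv version of \cite{CNSY};
we have not checked them against the journal text.

\subsection{Turnability over spheres and complexes}
For an oriented rank-$2k$ bundle $E \to S^{2k}$, write $\e(E) \in \Z$ for its Euler
number and $\xi_E \in \wt{KO}(S^{2k})$ for its stable class. When $k$ is even we identify
$\wt{KO}(S^{2k})$ with $\Z$; the choice of sign will not matter. When $k=2$ we
write $p = p_1/2$.

\begin{theorem} \label{t:spheres}
Let $k>1$. An oriented rank-$2k$ bundle $E \to S^{2k}$ is turnable precisely in the
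following cases:
\begin{compactenum}[a)]
\item $k=2$ and $\e(E) \equiv \pm p(\xi_E) \pmod 4$;
\item $k=3$;
\item $k=4$, $\xi_E$ is even and $\e(E) \equiv \xi_E \pmod 4$;
\item $k \geq 6$ is even, $\e(E) \equiv 0 \pmod 4$ and, if $4 \mid k$, $\xi_E$ is even;
\item $k \geq 5$ is odd and $\e(E) \equiv 0 \pmod 8$.
\end{compactenum}
\end{theorem}

This agrees with \cite[Theorem 1.3]{CNSY} when $k=2$, when $k=3$ and when
$k \geq 8$ is divisible by $4$. For the other values of $k$ that statement has
counterexamples.

For even $k>2$ it requires both that $4 \mid \e(E)$ and that $\xi_E$ be even.
However, a complex rank-$k$ bundle generating $\wt K(S^{2k})$ is turnable, and it has
Euler number $\pm 6$ when $k=4$ and odd stable class when $k \equiv 2 \pmod 4$.
These two slips are minor, since the detailed computation \cite[Theorem 4.1]{CNSY} does
give c) and d).

For odd $k \geq 5$ the difference is substantial: the condition in \cite{CNSY}
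is $4 \mid \e(E)$. If $\tau$ is the clutching class of $TS^{2k}$, then the bundle with
clutching class $2\tau$ has Euler number $4$, but it is not turnable.
Remark~\ref{r:check} confirms this by a second argument.

Now let $B$ be a connected finite $CW$-complex of dimension at most $2k$ and let $E \to B$ be
oriented of rank $2k$. Give $E \oplus \ul\C^2$ the sum orientation and call a complex
structure $J$ on the underlying real bundle \emph{compatible} if it induces this
orientation. In Section~\ref{ss:difference} we attach to such a $J$ a difference class
$\delta(J) \in H^{2k}(B;\Z)$, which satisfies
\begin{equation} \label{eq:euler}
2\delta(J) = \e(E) - c_k(J).
\end{equation}
With $\rho_2$ denoting reduction mod $2$, set
\[
K(E) := \{ Sq^2 \rho_2(x) + w_2(E)\rho_2(x) \mid x \in H^{2k-2}(B;\Z) \}
\subseteq H^{2k}(B;\Z/2).
\]

\begin{theorem} \label{t:complexes}
Let $k>1$. The bundle $E \to B$ is turnable if and only if, for one of the two
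orientations of $E$, there are a compatible complex structure $J$ and a class
$y \in H^{2k}(B;\Z)$ with
\[
\delta(J) = 2y \quad \text{and} \quad k\rho_2(y) \in K(E).
\]
\end{theorem}

If $H^{2k}(B;\Z)$ has no $2$-torsion, the first equation says that
$\e(E) - c_k(J) = 4y$. For even $k$ the second condition is empty, so we recover
\cite[Theorem 1.4]{CNSY} and also remove its hypothesis on torsion.
For odd $k$, Theorem~\ref{t:complexes} replaces that theorem, which fails for the
bundle $2\tau$ above.

\subsection{The method and earlier work}
The proof in \cite{CNSY}, the only earlier one that we know, evaluates a homomorphism
$\pi_{2k-1}(SO_{2k}) \to \pi_{2k}(SO_{2k})$ on generators, case by case.
It uses Bott's theorems, Kervaire's tables, a theorem of Barratt and Mahowald and the
non-parallelisability of spheres. It also needs a second obstruction, for loops of
automorphisms, which is computed with functional Steenrod squares, and a separate
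quaternionic argument for $S^4$.

Of these ingredients we keep only Bott's theorems. We regard $E$ as the complement of a
real $4$-frame in a complex bundle and ask whether the orbit of that frame under a circle
action is null-homotopic. The answer is read off from the bottom three cells of a Stiefel
manifold. No unstable homotopy groups of rotation groups are needed, and small values of
$k$ are special only because $(k-1)!$ is small. We determine when the turning
obstructions of \cite{CNSY} vanish, but do not recompute their values or those of the
obstruction for loops.

The use of Bott's theorem to straighten a stable turning is taken from
\cite[Section 5]{CNSY}. The comparison of $E$ with a stably isomorphic complex bundle
goes back to Thomas \cite{Thomas} and is used in \cite[Section 6]{CNSY}.
The homomorphism $T$ of Section~\ref{ss:fibre} is a form of the relative Bott suspension
that James \cite{James} studied on Stiefel manifolds, and the group in
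Lemma~\ref{l:group} is classical; see \cite{Paechter}. We claim no novelty for these
calculations in the fibre, and prove what we need of them. Our contribution is the
reduction of the turning problem to them.

\subsection*{Organisation}
Section~\ref{s:frames} translates turnings into loops of frames and
Section~\ref{s:obstruction} computes these loops. Theorem~\ref{t:spheres} is proved in
Section~\ref{s:spheres}. Section~\ref{s:complexes} adds the one further step needed for
Theorem~\ref{t:complexes}.

\section{Turnings and loops of frames} \label{s:frames}

In this section we reduce the turning problem to the contractibility of a loop.
From now on $n = 2k \geq 4$, $B$ is a connected finite $CW$-complex of dimension at most
$n$, and $E \to B$ is an oriented Euclidean bundle of rank $n$.
All complex structures are orthogonal.

An oriented vector space of even dimension $N \geq 4$ has two homotopy classes of
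turnings, because $\pi_1(SO_N) \cong \Z/2$. The class containing $e^{\pi t J}$, for $J$
inducing the orientation, is called \emph{positive}. Changing the sign of $J$ on one
complex line changes both the orientation and the class. Hence each turning of $E$ is
fibrewise positive for exactly one orientation of $E$, and it is enough to decide when
$E$ is \emph{positive-turnable}, that is, has a positive turning. Note that a turning
$\psi_t$ of $E$ is positive if and only if the turning $\psi_t \oplus e^{\pi i t}$ of
$E \oplus \ul\C^2$ is positive.

\begin{theorem}[Bott {\cite{Bott}; see \cite[Lemma 24.1 and Theorem 24.3]{Milnor}}]
\label{t:bott}
For even $N$, the map $J \mapsto (t \mapsto e^{\pi t J})$, from the space of complex
structures on $\R^N$ to the space of paths in $SO_N$ from $\one$ to $-\one$, induces
isomorphisms on $\pi_j$ for $j \leq N-4$.
\end{theorem}

Put $F := E \oplus \ul\C^2$, regarded as a real bundle of rank $n+4$. The map in
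Theorem~\ref{t:bott} commutes with conjugation and $\dim B \leq n$. So, deforming cell by
cell, every turning of $F$ is homotopic through turnings to $e^{\pi t J}$ for some complex
structure $J$ on $F$.

Let $\Gamma$ be the space of \emph{frames} in $F$, by which we mean fibrewise real-linear
isometric embeddings $\ul\C^2 \to F$. Let $f \in \Gamma$ be the inclusion of the second
summand. A complex structure $J$ on $F$ defines an action of the circle $\R/\Z$ on
$\Gamma$ by
\[
t \cdot g := e^{\pi t J} \circ g \circ e^{-\pi i t}.
\]
We write $\lambda_J$ for the orbit $t \mapsto t \cdot f$, which is a loop in $\Gamma$.

\begin{proposition} \label{p:loop}
The bundle $E$ is positive-turnable if and only if $\lambda_J$ is null-homotopic for some
compatible complex structure $J$ on $F$.
\end{proposition}

\begin{proof}
Let $\psi_t$ be a positive turning of $E$. Then $\psi_t \oplus e^{\pi i t}$ is homotopic
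through turnings to $e^{\pi t J}$ for some compatible $J$. Hence $\lambda_J$ is homotopic
to the loop $(\psi_t \oplus e^{\pi i t}) \circ f \circ e^{-\pi i t}$, which is constant
at $f$.

Conversely, suppose that $\lambda_J$ is null-homotopic. The map $\GG_F \to \Gamma$,
$A \mapsto A \circ f$, is induced on sections by a fibre bundle, so it is a Serre
fibration. Its fibre over $f$ is $\GG_E \oplus \one$. The path
\[
A_t := e^{\pi t J} \circ (\one \oplus e^{-\pi i t})
\]
lifts $\lambda_J$ and runs from $\one \oplus \one$ to $(-\one) \oplus \one$.
Lifting a null-homotopy of $\lambda_J$ deforms $A_t$, with its endpoints fixed, to a path
$\psi_t \oplus \one$ in the fibre. Then $\psi_t$ is a turning of $E$. It is positive
because $\psi_t \oplus e^{\pi i t}$ is homotopic to $e^{\pi t J}$.
\end{proof}

\section{The orbit as a turning obstruction} \label{s:obstruction}

In this section we compute $\lambda_J$. We first study the circle action in one fibre and
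then apply the result over each $n$-cell of $B$.

\subsection{The circle action on the Stiefel manifold} \label{ss:fibre}
Let $V \cong V_{n+4,4}$ be the manifold of real-linear isometric embeddings
$\C^2 \to \C^k \oplus \C^2$, based at the inclusion $*$. The circle acts on $V$ by
$t \cdot g = e^{\pi i t} \circ g \circ e^{-\pi i t}$. This action fixes $*$ and commutes
with the action of $U_k$ on the summand $\C^k$. Writing $u, v$ for the standard basis of
$\C^2$, we define
\[
V' := \{ g \in V \mid g(v) = v,\ g(iv) = iv \} \cong V_{n+2,2}
\quad \text{and} \quad
S := \{ g \in V' \mid g(u) = u \}.
\]
The circle preserves $V'$, and $g \mapsto g(iu)$ identifies $S$ with the unit $n$-sphere
in $\C^k \oplus \R iu$. The orthogonal complements of the embeddings form an oriented
rank-$n$ bundle over $V$, which restricts to the tangent bundle of $S$. We orient $S$ so
that this restriction has Euler number $+2$.

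We use the standard cell structure on $V$; see \cite[Chapter IV]{SE}. It contains $S$ and
$V'$ as subcomplexes, its cellular boundary vanishes mod $2$, and its $(n+2)$-skeleton is
$\R P^{n+2}/\R P^{n-1}$, with bottom cell $S$. As $n$ is even, the $(n+1)$-cell is
attached trivially. Thus $V$ is $(n-1)$-connected and $\pi_n(V) \cong \Z$ is generated by
the class $\iota$ of $S$. Let $\varepsilon := \iota \circ \eta \in \pi_{n+1}(V)$, where
$\eta$ generates $\pi_{n+1}(S^n) \cong \Z/2$.

\begin{lemma} \label{l:group}
Let $\theta \in \pi_{n+1}(V)$ have non-zero Hurewicz image in $H_{n+1}(V;\Z/2)$.
Then the abelian group $\pi_{n+1}(V)$ has the presentation
$\langle \theta, \varepsilon \mid 2\varepsilon = 0,\ 2\theta = k\varepsilon \rangle$.
In particular $\theta$ has order $2$ for even $k$ and order $4$ for odd $k$.
\end{lemma}

\begin{proof}
The $(n+1)$-skeleton is $S^n \vee S^{n+1}$, whose $\pi_{n+1}$ is
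$(\Z/2)\varepsilon \oplus \Z\beta$, with $\beta$ the class of $S^{n+1}$.
The $(n+2)$-cell is attached by $2\beta + k\varepsilon$. Indeed, the coefficient of $\beta$
is the cellular boundary in $\R P^{n+2}$, and the coefficient of $\varepsilon$ is detected
by $Sq^2 z^n = \binom{n}{2} z^{n+2} = k z^{n+2}$, where $z$ generates
$H^1(\R P^{n+2};\Z/2)$. This gives the presentation with $\beta$ in place of $\theta$.
The elements with non-zero mod $2$ Hurewicz image are $\beta$ and $\beta + \varepsilon$,
and either one gives the same presentation.
\end{proof}

Since $*$ is fixed, the circle acts on $\Omega^n V$. For $g \in \Omega^n V$, loop sum with
$-g$ identifies $\pi_1(\Omega^n V, g)$ with $\pi_{n+1}(V)$. The orbit of $g$ therefore
defines an element $T[g] \in \pi_{n+1}(V)$. The map
\[
T \colon \pi_n(V) \to \pi_{n+1}(V)
\]
is a homomorphism, because $t \cdot (g+h) = t \cdot g + t \cdot h$. The Hurewicz image of
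$T[g]$ is the image of the fundamental class under
$S^n \times S^1 \to V$, $(x,t) \mapsto t \cdot g(x)$, since the constant loop at $-g$
contributes nothing to $H_{n+1}$.

\begin{lemma} \label{l:degree}
The element $\theta := T(\iota)$ has non-zero Hurewicz image in $H_{n+1}(V;\Z/2)$.
\end{lemma}

\begin{proof}
For a unit vector $x \in \C^k \oplus \R iu$, let $g_x \in S$ be the embedding with
$g_x(iu) = x$. The map $(x,t) \mapsto t \cdot g_x$ takes values in $V'$. Composing it with
evaluation at $u$ gives the map
\[
S^n \times S^1 \to S^{n+1} \subset \C^k \oplus \C u, \qquad
(x,t) \mapsto e^{\pi i t}\bigl( \cos(\pi t)\, u - \sin(\pi t)\, x \bigr).
\]
This is constant on $t=0$ and $t=1$, so its degree may be computed on the unreduced
suspension of $S^n$. There, replacing $e^{\pi i t}$ by $e^{\pi i s t}$ for
$0 \leq s \leq 1$ gives a homotopy to the homeomorphism
$(x,t) \mapsto \cos(\pi t)\, u - \sin(\pi t)\, x$. So the degree is $\pm 1$, and the image
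of the fundamental class in $H_{n+1}(V';\Z/2)$ is non-zero. This group injects into
$H_{n+1}(V;\Z/2)$, as the mod $2$ cellular boundary of $V$ vanishes.
\end{proof}

\subsection{The difference class} \label{ss:difference}
Fix a compatible complex structure $J$ on $F$. As $\dim B \leq 2k$, there is a unitary
splitting $(F,J) \cong E' \oplus \ul\C^2$, where $E'$ has complex rank $k$.
Let $f_0 \in \Gamma$ be the inclusion of this second summand. It is complex-linear, so it
is fixed by the circle. The space $\Gamma$ consists of the sections of the bundle
$\mathbf V \to B$ with fibre $V$ associated to the $U_k$-bundle $E'$, and $f_0$ is the
section of base points. The sphere $S$ defines a subbundle
$\mathbf S \subset \mathbf V$, namely the sphere bundle of $E' \oplus \ul\R$.
Since $U_k$ is connected, the homotopy groups of the fibres form constant coefficient
systems.

Let $B'$ be the $(n-1)$-skeleton of $B$. Because $V$ is $(n-1)$-connected and
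$\pi_n(S) \cong \pi_n(V)$, the section $f$ is homotopic to a section $f_1$ of $\mathbf S$
which equals $f_0$ over $B'$. Trivialise $E'$ unitarily over the characteristic disc of
each $n$-cell $c$. Then $f_1$ becomes a map $(D^n, S^{n-1}) \to (S,*)$, of degree
$\delta(c)$ say. We let $\delta(J) \in H^n(B;\Z)$ be the class of the cochain $\delta$.
This is the primary difference of $f$ and $f_0$. It depends only on $J$, since complex
$2$-frames in $(F,J)$ form a bundle with $2k$-connected fibre, so that $f_0$ is unique up
to homotopy.

For any $a \in H^n(\mathbf V;\Z)$ we have
$f_1^*a - f_0^*a = \langle a, [S] \rangle\, \delta(J)$, because over each cell $c$ the two
sections differ by $\delta(c)[S]$. Take $a$ to be the Euler class of the bundle of
orthogonal complements. Then $f_1^*a = \e(E)$, $f_0^*a = \e(E') = c_k(J)$ and
$\langle a, [S] \rangle = 2$. This proves \eqref{eq:euler}.

Let $\Gamma'$ be the space of sections of $\mathbf V$ over $B'$, based at $f_0|_{B'}$.
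Restriction $\Gamma \to \Gamma'$ is a fibration. The chosen trivialisations identify its
fibre with $\Phi := \prod_c \Omega^n V$, and the circle acts on $\Phi$ factor by factor.
We obtain an exact sequence
\begin{equation} \label{eq:les}
\pi_2(\Gamma') \xrightarrow{\ \partial\ } \pi_1(\Phi, f_1) = C^n(B; \pi_{n+1}(V))
\longrightarrow \pi_1(\Gamma, f_1).
\end{equation}

\begin{proposition} \label{p:cochain}
The loop $\lambda_J$ is null-homotopic if and only if the cochain
$\delta\theta \colon c \mapsto \delta(c)\theta$ lies in the image of $\partial$.
\end{proposition}

\begin{proof}
A path from $f$ to $f_1$ gives a free homotopy from $\lambda_J$ to the orbit of $f_1$.
This orbit lies in $\Phi$, and its component at $c$ is
$T(\delta(c)\iota) = \delta(c)\theta$. Now apply \eqref{eq:les}.
\end{proof}

\section{Rank-$2k$ bundles over the $2k$-sphere} \label{s:spheres}

In this section we prove Theorem~\ref{t:spheres}. Its five cases are instances of the
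following criterion, in which $r \colon \wt K(S^{2k}) \to \wt{KO}(S^{2k})$ denotes
realification.

\begin{theorem} \label{t:criterion}
Let $k>1$. An oriented rank-$2k$ bundle $E \to S^{2k}$ is positive-turnable if and only if
there is a class $\zeta \in \wt K(S^{2k})$ with $r(\zeta) = \xi_E$ and
\[
\e(E) \equiv c_k(\zeta)
\begin{cases}
\bmod\ 4 & \text{if $k$ is even,} \\
\bmod\ 8 & \text{if $k$ is odd.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Give $S^n$ one $0$-cell and one $n$-cell. Then $\Gamma' = V$ and $\pi_2(V) = 0$, so by
Proposition~\ref{p:cochain}, $\lambda_J$ is null-homotopic exactly when
$\delta(J)\theta = 0$. By Lemmas~\ref{l:group} and~\ref{l:degree}, this means that
$\delta(J)$ is divisible by $2$ for even $k$ and by $4$ for odd $k$.
By \eqref{eq:euler}, this is the stated congruence for the class $\zeta$ of $(F,J)$.

It remains to note that every $\zeta$ with $r(\zeta) = \xi_E$ comes from a compatible $J$.
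Represent $\zeta$ by a complex bundle of rank $k+2$. The underlying real bundle is stably
isomorphic to $F$, and hence isomorphic to $F$, as its rank exceeds $n$.
Composing with a reflection of $\ul\C^2$ if necessary, we make the isomorphism preserve
orientation. The theorem now follows from Proposition~\ref{p:loop}.
\end{proof}

We recall two results of Bott; see \cite{Bott} and
\cite[Chapter 20, Corollary 9.8]{Husemoller}.
The Chern number $c_k$ maps $\wt K(S^{2k})$ isomorphically onto $(k-1)!\,\Z$.
The map $r$ is onto for odd $k$, is an isomorphism for $k \equiv 2 \pmod 4$, and is
injective with image of index $2$ for $k \equiv 0 \pmod 4$.

\begin{proof}[Proof of Theorem~\ref{t:spheres}]
We apply Theorem~\ref{t:criterion} to both orientations of $E$. Reversing the orientation
changes the sign of $\e(E)$ and does not change $\xi_E$. A class $\zeta$ with
$r(\zeta) = \xi_E$ exists unless $4 \mid k$ and $\xi_E$ is odd.

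a) For $k=2$ the class $\zeta$ is unique, and $c_2(\zeta) = -p(\xi_E)$ since $p_1 = -2c_2$.

b) For $k=3$ we have $\wt{KO}(S^6) = 0$, so $c_3(\zeta)$ can be any even integer.
As $\e(E)$ is even by \eqref{eq:euler}, we can arrange that $c_3(\zeta) = \e(E)$.

c) For $k=4$ and $\xi_E = 2m$ we have $c_4(\zeta) = \pm 6m \equiv \xi_E \pmod 4$.

d), e) For $k \geq 5$ the number $(k-1)!$ is divisible by $8$, so $c_k(\zeta)$ drops out of
the congruence.
\end{proof}

\begin{remark} \label{r:check}
Since case e) contradicts \cite{CNSY}, we give a check which is independent of the
argument above and is not used elsewhere. Let $k \geq 5$ be odd. For a turning $\gamma$ of
$\R^n$, let $\TO_\gamma \colon \pi_{n-1}(SO_n) \to \pi_n(SO_n)$ be the obstruction to
extending $\gamma$ from one fibre to the whole bundle. It is a homomorphism
\cite[Proposition 1.6]{CNSY}.

The map $A \mapsto A \oplus (-\one)$ takes automorphisms of $TS^n$ to automorphisms of the
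trivial bundle $TS^n \oplus \ul\R$. It sends $-\one$ to a constant map, and sends $\one$
to the reflection map $S^n \to O_{n+1}$, which is a clutching function of $TS^{n+1}$.
This is the argument, modelled on Kirchhoff's, by which \cite[Theorem 1.2]{CNSY} is proved.
Applied to obstructions, it shows that if $\TO_\gamma(\tau)$ maps to zero in
$\pi_n(SO_{n+1})$, then $TS^{n+1}$ is trivial, contrary to \cite{BM}. But
$\pi_n(SO_n) \cong \Z/4$ and $\pi_n(SO_{n+1}) \cong \Z/2$ by \cite{Kervaire}.
So $\TO_\gamma(\tau)$ has order $4$, and $\TO_\gamma(2\tau) \neq 0$ for every $\gamma$.

The discrepancy appears to come from the sequence (4.1) of \cite{CNSY}, on which the proof
of Lemma 4.10 there relies. It asserts that $\pi_n(SO_n) \to \pi_n(S^{n-1})$ is onto.
For odd $k \geq 5$ this map is zero, because Kervaire's table shows that
$\pi_{n-1}(SO_{n-1}) \to \pi_{n-1}(SO_n)$ is not injective.
\end{remark}

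\section{Rank-$2k$ bundles over $2k$-complexes} \label{s:complexes}

In this section we prove Theorem~\ref{t:complexes}, for which it remains to find the image
of $\partial$ in \eqref{eq:les}. We use standard obstruction theory
\cite[Part III]{Steenrod} and the following formula.

\begin{theorem}[Liao \cite{Liao}] \label{t:liao}
Let $W$ be an oriented vector bundle of rank $n+1 \geq 4$ over a finite complex $Y$.
Suppose that two sections of its sphere bundle over the $(n+1)$-skeleton have primary
difference $a \in H^n(Y;\Z)$. Then the obstructions to extending them, which lie in
$H^{n+2}(Y;\Z/2)$, differ by $Sq^2\rho_2(a) + w_2(W)\rho_2(a)$.
\end{theorem}

Write $K(E)\varepsilon \subseteq H^n(B;\pi_{n+1}(V))$ for the image of $K(E)$ under the
coefficient homomorphism $\Z/2 \to \pi_{n+1}(V)$, $1 \mapsto \varepsilon$.

\begin{lemma} \label{l:image}
A cochain lies in the image of $\partial$ if and only if its cohomology class lies in
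$K(E)\varepsilon$.
\end{lemma}

\begin{proof}
Pull $\mathbf V$, $\mathbf S$ and $f_1$ back to $Y := B \times S^2$, where $S^2$ has two
cells, and put $A := B \times \{\mathrm{pt}\}$. An element of $\pi_2(\Gamma')$ is
represented by a section $s$ over the $(n+1)$-skeleton $(B' \times S^2) \cup A$ which
equals $f_1$ on $A$. Up to sign, $\partial[s]$ is the obstruction cochain for extending $s$
over the top cells, under the identification
$C^{n+2}(Y,A;\pi_{n+1}(V)) = C^n(B;\pi_{n+1}(V))$.

The cohomology class of this cochain depends only on the homotopy class of $s$, relative
to $A$, over the $n$-skeleton. So it depends only on the primary difference
$x \times \sigma \in H^n(Y,A;\Z)$ of $s$ and $f_1$, where $x \in H^{n-2}(B;\Z)$ and
$\sigma$ generates $H^2(S^2,\mathrm{pt};\Z)$. Moreover, every cochain in the class is
obtained by changing $s$ on the $(n+1)$-cells outside $A$.

Since $\pi_n(S) \cong \pi_n(V)$, every $x$ is realised by a section $s$ of $\mathbf S$.
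Now $f_1$ is a section of $\mathbf S$ over all of $Y$, $w_2(E' \oplus \ul\R) = w_2(E)$, and
$H^*(Y,A;\Z/2)$ injects into $H^*(Y;\Z/2)$. So Theorem~\ref{t:liao} shows that the
obstruction to extending $s$ in $\mathbf S$ is
\[
\bigl( Sq^2\rho_2(x) + w_2(E)\rho_2(x) \bigr) \times \rho_2(\sigma).
\]
The obstruction in $\mathbf V$ is the image of this class under
$\pi_{n+1}(S) \to \pi_{n+1}(V)$, $\eta \mapsto \varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complexes}]
By Propositions~\ref{p:loop} and~\ref{p:cochain} and Lemma~\ref{l:image}, $E$ is
positive-turnable if and only if $\delta(J)\theta \in K(E)\varepsilon$ for some compatible
$J$. Put $H := H^n(B;\Z)$. As $\dim B \leq n$, we have
$H^n(B;\pi_{n+1}(V)) = H \otimes \pi_{n+1}(V)$, and we apply Lemma~\ref{l:group}.

For even $k$, $\pi_{n+1}(V) = (\Z/2)\theta \oplus (\Z/2)\varepsilon$, so the condition is
that $\delta(J) \in 2H$.

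For odd $k$, $\pi_{n+1}(V) = (\Z/4)\theta$ and $\varepsilon = 2\theta$. The condition is
then that $\delta(J) = 2y' + 4y''$ for some $y', y'' \in H$ with $\rho_2(y') \in K(E)$.
Setting $y = y' + 2y''$, this says that $\delta(J) = 2y$ with $\rho_2(y) \in K(E)$.

Finally, $E$ is turnable exactly when it is positive-turnable for one of its two
orientations.
\end{proof}

\end{document}
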